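\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ze}{\mathbb Z}
\newcommand{\Ce}{\mathbb C}
\newcommand{\restr}{{\downarrow}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Socles of restrictions]{Socles of restrictions of modular
representations of general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


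\begin{abstract}
The socle of the restriction of an irreducible $GL_n(K)$-module to
$GL_{n-1}(K)$ is studied in characteristic $p>0$, with no bound on the level.
A condition on weighted matchings is shown to be sufficient for an irreducible
module to lie in this socle. It is also necessary if the width, an explicit
invariant of the two highest weights, is less than $p$. For odd $p$ this bound
is sharp. Arbitrary weights are reduced to their $p$-adic digits.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

This article deals with the modular branching problem for the general linear
groups, that is, with finding the irreducible submodules of the restriction of
an irreducible $GL_n$-module to $GL_{n-1}$. The restriction is the direct sum
of its levels, the eigenspaces of the centre of $GL_{n-1}$. Kleshchev \cite{K}
found the socle of the first level, and his branching rule for the symmetric
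groups rests on this result. Much less is known about the higher levels. We
give a sufficient condition that is valid in all of them and show that it is
necessary for a class of weights of unbounded level. This is not a complete
solution of the problem; the cases left open are specified below.

Let $K$ be an algebraically closed field of characteristic $p>0$,
$G=GL_n(K)$, and $H=GL_{n-1}(K)$, embedded in the upper left corner. Denote by
$L(\la)$, $\Delta(\la)$, and $\nabla(\la)$ the irreducible, Weyl, and dual
Weyl modules with highest weight $\la$. Set $N=2n-1$. We call
$(\la,\mu)\in\Ze^n\times\Ze^{n-1}$ a {\em pair} if the sequence
$$
x=(x_1,\dots,x_N)=(\la_1,\mu_1,\la_2,\dots,\mu_{n-1},\la_n)
$$
is nonincreasing, and we identify the pair with this sequence. Its {\em level}
is $\sum_{i<n}(\la_i-\mu_i)$. A pair is {\em normal} if
$\Hom_H(\Delta(\mu),L(\la))\ne0$ and {\em good} if
$\Hom_H(L(\mu),L(\la))\ne0$; for $n=1$ it is both. The socle of
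$L(\la)\restr H$ is the direct sum of the modules $L(\mu)$ with $(\la,\mu)$
good, each taken once \cite{BK}. A pair is {\em reduced} if $x_k-x_{k+1}<p$ for
all $k$. This is always so if $\la$ is $p$-restricted.

Write $[z]$ for the least nonnegative residue of $z$ modulo $p$. For $k<k'$ set
$$
c(k,k')=\bigl[x_k-x_{k'}+\lfloor(k'-k-1)/2\rfloor\bigr].
$$
Fix $j\le N$. An {\em arc} is a couple $(k,k')$ with $1\le k<k'\le j$ and
$k\equiv k'\equiv j\pmod2$; its {\em cost} is $c(k,k')$. A {\em route} is a
triple $(k,h,k')$ where $(k,k')$ is an arc, $k<h<k'$, and $h\not\equiv j\pmod2$;
its cost is $c(k,h)+c(h,k')$. The cost of a route equals that of its arc unless
a carry occurs in this addition, in which case it is greater by $p$. A set of
arcs or routes is {\em disjoint} if no two of its members agree in any
coordinate. For $d\ge0$ put
$$
\sigma_d(j)=\max_{\text{arcs}}\sum(d-\text{cost}),\qquad
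\tau_d(j)=\max_{\text{routes}}\sum(d-\text{cost}),
$$
the maxima being taken over disjoint sets, possibly empty. Both numbers are
values of maximal weight flows and so are easy to compute. Clearly,
$\tau_d(j)\le\sigma_d(j)$. We say that a pair is {\em $D$-balanced} if
$\sigma_d(j)=\tau_d(j)$ for all $j\le N$ and $d\le D$, and {\em balanced} if
this holds for all $j$ and $d$. The {\em width} of a reduced pair is
$$
\om=\max\Bigl(\sum_{s=1}^r(\la_{i_s}-\mu_{i_s})-
\sum_{s=1}^{r-1}[\la_{i_s}-\mu_{i_{s+1}}+i_{s+1}-i_s]\Bigr),
$$
where the maximum is over all sequences $1\le i_1<\dots<i_r<n$.

\begin{theorem}\label{main}
Let $(\la,\mu)$ be a reduced pair of width $\om$.

{\rm(i)} If it is balanced, then it is good.

{\rm(ii)} If it is good, then it is $(p-1)$-balanced.

{\rm(iii)} If it is $\om$-balanced, then it is balanced.

\noindent
In particular, a pair of width less than $p$ is good if and only if it is
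balanced.
\end{theorem}

By the linkage principle, $L(\la)\restr H$ splits into summands according to
the multiset of residues of the removed nodes. The theorem gives the socle of
every summand in which some residue is absent.

\begin{corollary}\label{miss}
Let $\la$ be $p$-restricted and $(\la,\mu)$ be a pair. Assume that some residue
modulo $p$ does not occur among the numbers $j-i$ with $i<n$ and
$\mu_i<j\le\la_i$. Then $L(\mu)$ embeds into $L(\la)\restr H$ if and only if
$(\la,\mu)$ is balanced.
\end{corollary}

For an arbitrary pair $x$ there are unique reduced pairs $x^{(0)},x^{(1)},\dots$
with last term $0$ such that $x_k-x_N=\sum_sp^sx^{(s)}_k$. We call them the
{\em digits} of $x$.

\begin{theorem}\label{dig}
A pair is normal (good) if and only if all its digits are normal (good).
\end{theorem}

Thus the problem remains open only for the reduced pairs of width at least $p$
that are $(p-1)$-balanced but not balanced. Some of these are good:
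Proposition~\ref{ex} gives one of width $p$ for each odd $p$. Hence the bound
on the width in Theorem~\ref{main} cannot be raised.

Our approach partly resembles the method of Baranov and Suprunenko \cite{BS} for the
fundamental modules of the symplectic groups. They filter the restriction of a
Weyl module by Weyl modules, decide by conditions on $p$-adic digits which
factors survive in the irreducible quotient, and obtain the socle series from
selfduality. In our situation the filtration supplies one candidate vector for
each $\mu$, and selfduality turns the question on the socle into two questions
on the survival of such vectors. However, the decomposition numbers used in
\cite{BS} are unknown here. They are replaced by a product formula for a
resolvent (Theorem~\ref{prod}), whose poles are compared in Section~\ref{3}
with the elementary divisors of generic triangular matrices.

Brundan, Kleshchev, and Suprunenko \cite{BKS} have determined when
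$L(\la)\restr H$ is completely reducible and have found all its primitive
vectors for generalized Jantzen--Seitz weights. Shchigolev \cite{S1,S2} has
introduced new lowering operators and has described the normal pairs in which
$\mu$ is obtained by removing fewer than $p$ nodes from a single row of $\la$.
For complex representations of $p$-adic general linear groups the analogous
problem was solved by Chan \cite{C}, in terms of derivatives and multisegments.
Matching conditions of a similar kind appear in the work of Lapid and
M\'{\i}nguez \cite{LM}. The idea of measuring a module by the poles of an
$R$-matrix comes from the theory of quantum affine and quiver Hecke algebras,
see \cite{KKKO}.

Throughout the paper $l_i=\la_i-i$, $m_i=\mu_i-i$, and $H^+$ is the group of
upper triangular matrices in $H$. Standard facts on $G$-modules can be found in
\cite{J}.

\section{Primitive vectors and their resolvents}\label{2}

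We realize $\nabla(\la)$ as the space of regular functions $f$ on $G$ with
$f(bg)=\la(b)f(g)$ for lower triangular $b$. The group acts by right
translations, and $L(\la)$ is the socle. Let $D_i$ and $D_i'$ be the minors in
the first $i$ rows and in the columns $1,\dots,i$ and $1,\dots,i-1,n$,
respectively. Set
$$
F=F_{\la\mu}={\det}^{\la_n}\prod_{i=1}^{n-1}
D_i^{\,\mu_i-\la_{i+1}}(D_i')^{\la_i-\mu_i}.
$$
This is an $H^+$-eigenvector of weight $\mu$. The module $\nabla(\la)\restr H$
has a good filtration \cite{D}. By the classical branching rule, its factors
are the $\nabla(\mu)$ with $(\la,\mu)$ a pair, each occurring once. Hence every
$H^+$-eigenvector in $\nabla(\la)$ is proportional to some $F_{\la\mu}$. So a
pair is normal if and only if $F\in L(\la)$, and it is good if and only if, in
addition, $F$ generates an irreducible $H$-module. The highest weight vector
$F_0$ of $L(\la)$ corresponds to $\mu=(\la_1,\dots,\la_{n-1})$.

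\begin{lemma}\label{red}
Let $n\ge2$.

{\rm(i)} A pair $x$ is normal if and only if the dual pair $(-x_N,\dots,-x_1)$
is normal.

{\rm(ii)} If $x$ is normal, then so is $(x_1,\dots,x_{N-2})$.

{\rm(iii)} A pair $x$ is good if and only if both $x$ and $(x_2,\dots,x_{N-1})$
are normal.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis.

(i) Twist by the automorphism $g\mapsto J(g^{T})^{-1}J$, where $J$ reverses
$e_1,\dots,e_{n-1}$ and fixes $e_n$. It preserves $H$ and $H^+$.

(ii) Let $g_0$ have the rows $e_1,\dots,e_{n-2},e_{n-1}+e_n,e_n$. Send a
function $f$ to the function $h\mapsto f(hg_0)$ on $H$. By the Gauss
decomposition, a generic translate of $F_0$ goes to a multiple of a translate
of the highest weight vector of $\nabla(\la_1,\dots,\la_{n-1})$. So $L(\la)$ is
mapped into $L(\la_1,\dots,\la_{n-1})$. The image of $F$ is the function
attached to $(x_1,\dots,x_{N-2})$.

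(iii) Now let $g_0$ have the rows $e_{n-1}+e_n,e_1,\dots,e_{n-1}$. The
$H$-orbit of its row flag is dense. So sending $f$ to $h\mapsto f(g_0h)$ is an
$H$-embedding of $\nabla(\la)$ into $K[H]$. Computing the minors, we get
$F(g_0h)=\pm F'(h^T)$, where $F'$ is attached to $(x_2,\dots,x_{N-1})$. The
modules generated by a function under left and right translations are dual to
each other. Therefore $F$ generates an irreducible $H$-module if and only if
$F'$ does, that is, if and only if $F'\in L(\mu)$.
\end{proof}

Let $V=K^n$. We use the basis $f_1=e_n$, $f_{i+1}=e_n+e_i$ of $V$, and denote by
$E_{ab}$ the matrix units in this basis. Put $\ep_j=f_1^*+\dots+f_j^*$ and
$\ep_0=0$. For $b<a$ the element $Y_{ba}=E_{ba}-E_{aa}$ lies in the Lie algebra
of $H^+$, and $Y_{ba}F=-\mu_{a-1}F$. Let $g_1\in G$ take each $f_a$ to $e_a$.
Then $F(g_1)=\pm1$. Let $\varphi$ be the evaluation at $g_1$, normalized by
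$\varphi(F)=1$. We have
$$
\varphi E_{aa}=\la_a\varphi,\qquad \varphi E_{ba}=0\quad\text{for }b>a.
$$
The $E_{ba}$ with $b\ge a$ and the $Y_{ba}$ with $b<a$ span $\mathfrak{gl}_n$.
So the $H^+$-orbit of the row flag of $g_1$ is dense, and the $H^+$-translates
of $\varphi$ span $\nabla(\la)^*$.

For a finite dimensional $G$-module $M$ let $\Omega_s$ be the operator
$\sum E_{ab}\otimes E_{ba}$ acting on $M$ and on the $s$th copy of $V$ in
$M\otimes V^{\otimes d}$. The operators $X_s=\Omega_s+\sum_{r<s}(r\,s)$ and the
symmetric group $S_d$ generate an action of the degenerate affine Hecke algebra
that commutes with $G$ (see \cite{AS}). In particular,
$$
\chi_d=(z-X_1)\cdots(z-X_d)
$$
commutes with $S_d$. Hence it acts on $M\otimes\Gamma^d$, where $\Gamma^d$ is
the space of symmetric tensors. The entries of $\chi_d^{-1}$ lie in $K(z)$.

Let $\alpha$ and $\beta$ be $n$-tuples of nonnegative integers with sum $d$.
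Denote by $f^{(\beta)}$ the sum of all distinct products of basis vectors in
which $f_a$ occurs $\beta_a$ times. Set
$\ep^\alpha=\ep_1^{\otimes\alpha_1}\otimes\dots\otimes\ep_n^{\otimes\alpha_n}$
and
$$
\rho(\alpha,\beta)=(\varphi\otimes\ep^\alpha)\,\chi_d^{-1}(F\otimes f^{(\beta)}).
$$

\begin{theorem}\label{prod}
Set $P_j=\alpha_j+\dots+\alpha_n$ and $Q_j=\beta_{j+1}+\dots+\beta_n$. If
$P_{j+1}<Q_j$ for some $j$, then $\rho(\alpha,\beta)=0$. Otherwise
$$
\rho(\alpha,\beta)=\prod_{j=1}^n\binom{P_j-Q_j}{\beta_j}
\frac{z-l_j}{\prod_{s=Q_j}^{P_j}(z-l_j-s)}\;
\prod_{j=1}^{n-1}\ \prod_{s=Q_j}^{P_{j+1}-1}(z-m_j-s).
$$
\end{theorem}

\begin{proof}
We write $\alpha\pm a$ for the result of changing $\alpha_a$ by $\pm1$, and put
$\rho=0$ if an argument has a negative entry. Take $a$ with $\alpha_a>0$ and set
$\gamma=\alpha-a$, $\delta=\beta-a$,
$$
R_b=\rho(\gamma+b,\delta+b),\qquad R_b'=\rho(\gamma+(b-1),\delta+b),\qquad R_1'=0.
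$$
Put $U=z-l_a-P_a$ and $W=z-m_{a-1}-P_a+1$, with $m_0$ arbitrary.

\medskip
\noindent
{\em Step 1. One has}
\begin{equation}\label{rec}
UR_a-(W-\beta_a)R_a'=\rho(\gamma,\delta)+\sum_{b<a}(\delta_b+1)(R_b-R_b').
\end{equation}

The tensor $\Psi=\chi_d^{-1}(F\otimes f^{(\beta)})$ is symmetric, so
$$
(z-d+1-\Omega_d)\Psi=(\chi_{d-1}^{-1}\otimes1)(F\otimes f^{(\beta)}).
$$
Applying $\varphi\otimes\ep^\gamma\otimes f_a^*$, we get
$$
(z-d+1-\la_a)(R_a-R_a')-\sum_{b<a}(\varphi E_{ba}\otimes\ep^\gamma\otimes f_b^*)\Psi
=\rho(\gamma,\delta).
$$
Write $E_{ba}=E_{aa}+Y_{ba}$. The action of $Y_{ba}$ on the first factor is its
action on the whole tensor product, which commutes with $\chi_d$, minus its
action on $V^{\otimes d}$. We have
$$
Y_{ba}f^{(\beta)}=(\delta_b+1)f^{(\delta+b)}-\beta_af^{(\beta)},\qquad
f_b^*Y_{ba}=f_a^*.
$$
Moreover, $\ep_jY_{ba}$ equals $f_a^*$ for $b\le j<a$ and is zero otherwise.
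Therefore the sum over $b$ equals
$$
(\la_a-\mu_{a-1}-\beta_a)R_a'+\sum_{b<a}(\delta_b+1)(R_b-R_b')
-(a-1+d-P_a)(R_a-R_a').
$$
This yields (\ref{rec}).

\medskip
\noindent
{\em Step 2. The stated expression satisfies {\rm(\ref{rec})} in $\mathbb Q(z)$.}

If some $P_{j+1}-Q_j$ is negative, all terms vanish. Assume otherwise and set
$h=P_a-Q_{a-1}$. Then $h+\beta_a\ge\alpha_a>0$ and
$$
R_a'=R_a\frac{hU}{(h+\beta_a)W}.
$$
So the left side of (\ref{rec}) is
$$
T_a=R_a\frac{\beta_aU(W+h)}{(h+\beta_a)W}.
$$
If $\beta_a=0$, both sides vanish. Otherwise we fix $\gamma$ and $\delta$ and
let $a$ vary. For $a=1$ we have $h=0$ and $T_1=UR_1=\rho(\gamma,\delta)$.
Passing from $R_a$ to $R_{a+1}$ increases $P_{a+1}$ and $Q_a$ by one. Marking
the quantities for $a+1$ with a bar, we obtain
$$
\frac{R_{a+1}}{R_a}=\frac{\beta_a(U+h+\beta_a)}{h+\beta_a}\cdot
\frac{(\bar h+\bar\beta_{a+1})\bar W}{\bar\beta_{a+1}\bar U(\bar W+\bar h)}.
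$$
Hence
$$
T_{a+1}=R_a\frac{\beta_a(U+h+\beta_a)}{h+\beta_a}=T_a+\beta_a(R_a-R_a'),
$$
and (\ref{rec}) follows by induction on $a$.

\medskip
The expression and the relation (\ref{rec}) can both be reduced modulo $p$. The
relation determines $\rho$ by induction on $d$ and on $\sum a\alpha_a$, starting
from $\rho=1$ for $d=0$. This completes the proof.
\end{proof}

For $y\in M$ let $q_d(y)$ be the monic polynomial of least degree such that
$q_d(y)\chi_d^{-1}(y\otimes\Gamma^d)$ is polynomial in $z$. Define $q_d'(y)$
similarly, using only $y\otimes f_1^{\otimes d}$. If $y'$ lies in the submodule
generated by $y$, then $q_d(y')$ divides $q_d(y)$. If $y'$ is the image of $y$
under a homomorphism, then $q'_d(y')$ divides $q'_d(y)$. Since $F$ is an
$H^+$-eigenvector, $f_1$ is fixed by $H^+$, and the translates of $\varphi$ span
$\nabla(\la)^*$, we get the following.

\begin{corollary}\label{den}
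The polynomial $q_d(F)$ is the least common denominator of all
$\rho(\alpha,\beta)$, and $q_d'(F)$ is that of the $\rho(\alpha,\beta)$ with
$\beta=(d,0,\dots,0)$.
\end{corollary}

\section{The structure of balanced pairs}\label{3}

In this section the numbers $\sigma_d$ and $\tau_d$ are interpreted as ranks.
Grade the ring $O=\Ce[[t]]$ by $\Ze/p\Ze$ with $\deg t=1$. Let $\cL$ and $\cM$
be free graded $O$-modules with bases $w_1,\dots,w_n$ and $v_1,\dots,v_{n-1}$,
where $\deg w_i=-l_i$ and $\deg v_h=-m_h$. Consider the following spaces of
matrices over $O$:
\begin{itemize}
\item $\cA$ consists of the maps $A:\cM\to\cL$ of degree $0$ with $A_{ih}=0$
for $i>h$;
\item $\cB$ consists of the maps $B:\cL\to\cM$ of degree $-1$ with $B_{hj}=0$
for $h\ge j$;
\item $\cN_\la$ and $\cN_\mu$ consist of the strictly upper triangular
endomorphisms of degree $-1$ of $\cL$ and $\cM$, respectively.
\end{itemize}
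Number $w_1,v_1,w_2,\dots,w_n$ from $1$ to $N$. In all four cases the entry in a
position $(k,k')$ with $k<k'$ runs over $t^{c(k,k')}\Ce[[t^p]]$. We fix
$A\in\cA$ and $B\in\cB$ whose coefficients are algebraically independent over
$\mathbb Q$.

Denote by $\rk_dX$ the rank over $\Ce$ of a matrix $X$ modulo $t^d$. For
homogeneous $X$ let $k_{d,r}(X)$ be the dimension of the degree $r$ component of
the kernel of $X$ modulo $t^d$.

\begin{lemma}\label{rank}
The maximum of $\rk_d$ on $\cN_\la$ is $\sigma_d(N)$, and $\rk_dAB=\tau_d(N)$.
The same holds for $\cN_\mu$ and $BA$, with $N-1$ in place of $N$. Finally,
$\rk_dB$ is the maximum of $\sum(d-c(2h,2j-1))$ over disjoint sets of couples
$(h,j)$ with $h<j$.
\end{lemma}

\begin{proof}
By the Smith normal form, $\rk_dX=\max_r(rd-a_r)$, where $a_r$ is the least
valuation of a minor of size $r$. Expand the minors, using the Cauchy--Binet
formula for $AB$ and $BA$. The terms correspond to disjoint sets of arcs,
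routes, or couples. Their leading coefficients are distinct monomials, so
nothing cancels.
\end{proof}

\begin{proposition}\label{poles}
{\rm(i)} If $d<p$, then $\deg q_d(F)=nd-\tau_d(N)$.

{\rm(ii)} For every $d$, the multiplicity of $r\in\Ze/p\Ze$ as a root of
$q_d'(F)$ is $k_{d,d-r}(B)$.
\end{proposition}

\begin{proof}
Fix a residue $r$. Call $(j,s)$ a $\la$-node if $0\le s\le d$ and
$l_j+s\equiv r$. Call $(h,s)$ a $\mu$-node if $0\le s<d$ and $m_h+s\equiv r$.
Let $n_r$ be the number of $\la$-nodes with $s>0$, so that $\sum_rn_r=nd$. For
nonincreasing sequences $P$ and $Q$ in $\{0,\dots,d\}$ set
\begin{align*}
C_r(P,Q)={}&\#\{\la\text{-nodes}:s<Q_j\}+\#\{\la\text{-nodes}:s>P_j\}\\
&+\#\{\mu\text{-nodes}:Q_h\le s<P_{h+1}\}.
\end{align*}
This number does not increase if we replace $P_1$ by $d$, $Q_n$ by $0$, and
$P_{h+1}$ by $\max(P_{h+1},Q_h)$. So its minimum is attained on sequences as in
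the product formula of Theorem~\ref{prod}. For such sequences the order of the
pole of $\rho$ at $r$ is $n_r-C_r(P,Q)$, provided that the binomial coefficients
are nonzero in $K$. They are nonzero if $d<p$ or if $Q=0$. Note that
$C_r\le n_r$ for $P=(d,0,\dots,0)$ and $Q=0$.

(i) By Corollary~\ref{den}, we have to show that
$\sum_r\min C_r=\tau_d(N)$. Write routes as triples $i\le h<j$, and put
$c=[l_i-m_h]$ and $c'=[m_h-l_j-1]$. A route gives the paths
$$
(i,s),\quad(h,s+c),\quad(j,s+c+c'+1)\qquad(0\le s<d-c-c'),
$$
each consisting of nodes for a single $r$. In every such path the first node is
counted in the first term of $C_r$, or the last node in the second term, or the
middle node in the third term. Hence $\sum_r\min C_r\ge\tau_d(N)$.

Conversely, the duality theorem for flows \cite{FF} gives nonnegative integers
$\pi_i$, $\pi_h'$, $\pi_j''$ with sum $\tau_d(N)$ such that
$\pi_i+\pi_h'+\pi_j''\ge d-c-c'$ for all routes. For each $r$ let $Q_j$ be the
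least $s$ such that some $\la$-node $(i,s)$ has $i\le j$ and $s\ge\pi_i$, or
$d$ if there is none. Let $P_j$ be the largest $s$ such that some $\la$-node
$(i,s)$ has $i\ge j$ and $s\le d-\pi_i''$, or $0$ if there is none. Summed over
$r$, the first two terms of $C_r$ are at most $\sum\pi_i$ and $\sum\pi_j''$. A
$\mu$-node counted in the third term satisfies
$$
\min_{i\le h}\,(\pi_i+[l_i-m_h])\le s\le
\max_{j>h}\,(d-1-\pi_j''-[m_h-l_j-1]).
$$
This leaves at most $\pi_h'$ values of $s$. So $\sum_rC_r\le\tau_d(N)$.

(ii) The last argument with $Q=0$ and couples in place of routes gives
$\sum_r\min_PC_r(P,0)\le\rk_dB$. Identify a $\la$-node $(j,s)$, $s>0$, with
$t^{d-s}w_j$, and a $\mu$-node $(h,s)$ with $t^{d-1-s}v_h$. Modulo $t^d$ the
matrix $B$ maps the $\la$-nodes with $s\le P_j$ into the span of the
$\mu$-nodes with $s<P_{h+1}$. So $C_r(P,0)$ is at least the rank of $B$ on the
component of degree $d-r$. Summing over $r$, we see that $\min_PC_r(P,0)$ equals
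this rank for each $r$. Now apply Corollary~\ref{den}.
\end{proof}

We shall need two simple remarks. First, let $X$ have maximal $\rk_d$ in a
linear space of matrices, and let $X'$ belong to this space. Since the rank of
$X+\varepsilon X'$ cannot be greater,
\begin{equation}\label{stat}
Xy\equiv0\pmod{t^d}\quad\text{implies}\quad X'y\in\operatorname{im}X\pmod{t^d}.
\end{equation}

The second remark concerns the pairing $\Res\tr(\kappa X)$, where $\kappa$ is a
matrix of degree $0$ over $\Ce((t))$. Call a matrix {\em integral} if its
entries lie in $O$. Call it {\em $A$-shaped} or {\em $B$-shaped} if it
satisfies the conditions defining $\cA$ or $\cB$, with entries in $\Ce((t))$.
Then $\kappa$ is orthogonal to $\cN_\la$ if and only if its entries below the
diagonal are integral. It is orthogonal to $\cA B+A\cB$ if and only if
\begin{equation}\label{orth}
\kappa A=A_1+A_2,\qquad B\kappa=B_1+B_2
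\end{equation}
with $A_1$ and $B_1$ integral, $A_2$ $A$-shaped, and $B_2$ $B$-shaped. As
$\cA B+A\cB$ is a $\Ce[[t^p]]$-submodule of $\cN_\la$, the two spaces coincide
if and only if (\ref{orth}) forces the entries of $\kappa$ below the diagonal
to be integral. Similar statements hold for $\cN_\mu$.

Until the end of the section the pair is reduced. The last row of $A$ is zero,
and $A^{-1}$ denotes the inverse of the remaining triangular matrix, extended
by zero on $w_n$. Choose homogeneous bases $v_i'$ of $\cM$ and $w_i'$ of
$Ow_1+\dots+Ow_{n-1}$ with
$$
Av_i'=t^{d_i}w_i',
$$
and put $w_n'=w_n$. The entries of $A^{-1}$ are sums over chains
$i_1<\dots<i_r$, and the term of a chain has a pole of order at most $\om$.
Hence $d_i\le\om$. The same bound holds for the upper left corners of $A$.

\begin{proposition}\label{eq}
For a reduced pair of width $\om$ the following are equivalent.

{\rm(a)} It is balanced.

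{\rm(b)} It is $\om$-balanced.

{\rm(c)} $\cA B+A\cB=\cN_\la$ and $B\cA+\cB A=\cN_\mu$.
\end{proposition}

\begin{proof}
Condition (c) says that the two product maps have surjective differentials at
$(A,B)$. So they are dominant modulo each power of $t$. The same is then true
for the upper left corners, and (a) follows from Lemma~\ref{rank}. Obviously,
(a) implies (b).

Assume (b). Keep only the first $j$ of the vectors $w_1,v_1,w_2,\dots$. Let
$(*_j)$ be the first equality of (c) for the resulting matrices if $j$ is odd,
and the second one if $j$ is even. It is trivial for $j\le2$. We show that
$(*_{j-1})$ implies $(*_j)$, keeping the same notation for the truncated
matrices.

\medskip
\noindent
{\em Case 1. $j$ is odd.} Let $\kappa$ satisfy (\ref{orth}). The matrix
$BA_2-B_2A=B_1A-BA_1$ is integral and strictly upper triangular, so it lies in
$\cN_\mu$. By $(*_{j-1})$, we can change the decomposition (\ref{orth}) so that
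$BA_2=B_2A$. Then there is an upper triangular $\kappa_2$ of degree $0$ with
$\kappa_2A=A_2$ and $B\kappa_2=B_2$. Indeed, the first equation determines all
its columns but the last, and these satisfy the second equation. The last
column exists since $B$ is surjective over $\Ce((t))$. Subtracting $\kappa_2$,
we may assume that $\kappa A$ and $B\kappa$ are integral.

Let $X\in\cN_\la$. The last row of $X$ is zero, so
$$
\tr(\kappa X)=\sum_it^{-d_i}w_i'^*(Xy_i),\qquad y_i=\kappa Av_i'=t^{d_i}\kappa w_i'.
$$
Here $y_i$ is integral and $By_i\equiv0\pmod{t^{d_i}}$. By (b) and
Lemma~\ref{rank}, the matrix $AB$ has maximal $\rk_{d_i}$ in $\cN_\la$. So
$Xy_i\in A\cM+t^{d_i}\cL$ by (\ref{stat}). Hence the trace is integral, and
$\kappa$ is orthogonal to $\cN_\la$.

\medskip
\noindent
{\em Case 2. $j$ is even.} Now $A$ is square. Let $\kappa$ be orthogonal to
$B\cA+\cB A$, so that $A\kappa=A_1+A_2$ and $\kappa B=B_1+B_2$ as above. Using
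$(*_{j-1})$, we can arrange that $A_2B=AB_2$. Subtracting the upper triangular
matrix $A^{-1}A_2$, we may assume that $A\kappa$ and $\kappa B$ are integral.

Let $X\in\cN_\mu$. By (b) and (\ref{stat}), $Xv_i'=BAy+t^{d_i}y'$ with integral
$y$ and $y'$. Therefore
$$
v_i'^*(\kappa Xv_i')=v_i'^*(\kappa BAy)+w_i'^*(A\kappa y')\in O.
$$
So $\tr(\kappa X)$ is integral, as required.
\end{proof}

\section{Branching rules for reduced pairs}\label{4}

We begin with the consequences of a pair not being normal.

\begin{lemma}\label{quot}
Assume that $(\la,\mu)$ is not normal. Then there is a pair $(\nu,\mu)$ with the
following properties.

{\rm(i)} $\nu<\la$ in the dominance order, and the residues of the numbers
$\nu_i-i$ form a permutation of those of the $l_i$.

{\rm(ii)} The generic matrices $\tilde A$ and $\tilde B$ of this pair satisfy
$k_{d,r}(\tilde A)\le k_{d,r}(A)$ and $k_{d,r}(\tilde B)\le k_{d,r}(B)$ for all
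$d$ and $r$.
\end{lemma}

\begin{proof}
The submodule of $\nabla(\la)$ generated by $F$ is reducible, so it has a
quotient $L(\nu)$ with $\nu<\la$. Then (i) holds by the linkage principle. The
image of $F$ is a nonzero $H^+$-eigenvector of weight $\mu$, and hence a
multiple of $F_{\nu\mu}$. So $q_d'(F_{\nu\mu})$ divides $q_d'(F)$, and
Proposition~\ref{poles}(ii) gives the inequality for $\tilde B$.

Twist everything by the automorphism of Lemma~\ref{red}(i). The matrix $B$ of
the dual pair is the transpose of $A$, with the rows and columns in the reverse
order. So we get the same inequalities for the graded components of the
cokernels of $\tilde A$ and $A$ modulo $t^d$. These maps have the same source,
and their targets are isomorphic as graded modules by (i). The inequality for
the kernels follows.
\end{proof}

\begin{theorem}\label{suff}
A reduced balanced pair is normal.
\end{theorem}

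\begin{proof}
Assume the contrary, and take $\nu$, $\tilde A$, $\tilde B$ from
Lemma~\ref{quot}. Write $k_i(X)$ for $k_{d,r}(X)$ with $d=d_i$ and
$r=\deg v_i'$. We use Proposition~\ref{eq}(c) and proceed in several steps.

\medskip
\noindent
{\em Step 1.} $k_i(BA)=k_i(A)+k_i(B)$.

Let $y\in\cL$ be homogeneous of degree $\deg v_i'$ with
$By\equiv0\pmod{t^{d_i}}$. We have to show that $y\in A\cM+t^{d_i}\cL$. Let
$\kappa$ send $w_i'$ to $t^{-d_i}y$ and the other $w_j'$ to zero. Then $\kappa$
has degree $0$, and $\kappa A$ and $B\kappa$ are integral. Hence
$\kappa=\kappa_1+\kappa_2$ with $\kappa_1$ integral and $\kappa_2$ upper
triangular. It follows that $\kappa_2A\in\cA$. As $A$ is generic, (\ref{stat})
shows that the vector
$$
\kappa_2Av_i'=y-t^{d_i}\kappa_1w_i'
$$
lies in $A\cM+t^{d_i}\cL$.

\medskip
\noindent
{\em Step 2. We have $k_i(\tilde A)=k_i(A)$, and the minimum of $k_i$ on
$\cN_\mu$ is attained at both $BA$ and $\tilde B\tilde A$.}

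It is attained at $BA$ since the product map is dominant. So
$$
k_i(BA)\le k_i(\tilde B\tilde A)\le k_i(\tilde A)+k_i(\tilde B)
\le k_i(A)+k_i(B).
$$
By Step 1, all these inequalities are equalities.

\medskip
\noindent
{\em Step 3. Let $S$ and $\tilde S$ be the kernels of $A$ and $\tilde A$ on
$\cM[t^{-1}]/\cM$. Then there is a graded embedding $S\to\tilde S$.}

The module $S$ is the direct sum of the cyclic modules generated by the vectors
$t^{-d_i}v_i'$. The number of its cyclic summands of length at least $d$ with
socle in degree $r-1$ equals
$$
k_{d,r}(A)-k_{d-1,r-1}(A).
$$
The same formula holds for $\tilde S$. Let $d=d_i>0$ and $r=\deg v_i'$. By
Step 2 and Lemma~\ref{quot}(ii), this number is at least as large for
$\tilde S$ as for $S$. So we can match the summands with a given socle degree in
the order of decreasing length.

\medskip
Fix a large integer $E$, put $\cT=t^{-E}\cM/\cM$, and from now on regard $\cA$,
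$\cB$, and $\cN_\mu$ modulo $t^E$. Let $\cG$ be the scheme of couples $(S',X)$
where $S'\subset\cT$ is a graded submodule of dimension $\dim S$, $X\in\cN_\mu$,
and $XS'=0$. Consider the open subset of $\cA\times\cB$ on which the diagonal
entries of the first matrix have valuations $\la_i-\mu_i$. Sending $(A',B')$ to
$(\ker A'|_{\cT},B'A')$ defines a morphism $\psi$ from this subset to $\cG$.

\medskip
\noindent
{\em Step 4. The image of $\psi$ contains a neighbourhood of $(S,BA)$.}

The source of $\psi$ is smooth. So it suffices to show that its differential at
$(A,B)$ is onto the Zariski tangent space. A tangent vector consists of a graded
homomorphism $\theta:S\to\cT/S$ and a matrix $X\in\cN_\mu$ such that
$X+BA\theta$ vanishes on $S$. Lift $\theta$ to a graded map $\hat\theta$ defined
on the lattice $A^{-1}\cL$, and lift $X$ to a matrix over $O$. Put
$\kappa=A\hat\theta A^{-1}$. Then $\kappa A$ and $B\kappa+XA^{-1}$ are integral,
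and $XA^{-1}$ is $B$-shaped. So $\kappa$ satisfies (\ref{orth}), and its part
below the diagonal is integral. Subtracting this part does not change $\theta$.
Hence we may assume that $\kappa$ is upper triangular. Now
$$
(-\kappa A,\ B\kappa+XA^{-1})\in\cA\times\cB,
$$
and the differential of $\psi$ maps this vector to $(\theta,X)$.

\medskip
\noindent
{\em Step 5. The final contradiction.}

Let $\cY$ be the variety of couples $(\iota,X)$ where $X\in\cN_\mu$ minimizes
all $k_i$ and $\iota:S\to\ker X|_{\cT}$ is a graded embedding. The space of
graded homomorphisms from $S$ to $\ker X|_{\cT}$ has dimension $\sum_ik_i(X)$.
So $\cY$ is open in a vector bundle over an open subset of $\cN_\mu$, and hence
is irreducible.

Let $\cT_h\subset\cT$ be the part spanned over $O$ by
$t^{-E}v_1,\dots,t^{-E}v_h$. For a triangular matrix $A'$ the dimension of
$\cT_h\cap\ker A'$ is the sum of the valuations of its first $h$ diagonal
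entries. By Step 4, the closed condition
$$
\dim(\iota(S)\cap\cT_h)\ge\sum_{i\le h}(\la_i-\mu_i)
$$
holds on a nonempty open subset of $\cY$. So it holds on the whole of $\cY$. By
Steps 2 and 3, $\cY$ contains a point $(\iota,\tilde B\tilde A)$ with
$\iota(S)\subset\tilde S$. Therefore
$$
\sum_{i\le h}(\nu_i-\mu_i)\ge\sum_{i\le h}[\nu_i-\mu_i]
=\dim(\tilde S\cap\cT_h)\ge\sum_{i\le h}(\la_i-\mu_i)
$$
for all $h<n$. This contradicts $\nu<\la$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (iii) is contained in Proposition~\ref{eq}.

(i) The matrices of the pair $(x_2,\dots,x_{N-1})$ are obtained from $B$ and $A$
by deleting $w_1$ and $w_n$. So this pair inherits condition (c) of
Proposition~\ref{eq} and is balanced too. Both pairs are normal by
Theorem~\ref{suff}. It remains to apply Lemma~\ref{red}(iii).

(ii) By Lemma~\ref{red}, the pairs $(x_1,\dots,x_j)$ with $j$ odd and
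$(x_2,\dots,x_j)$ with $j$ even are normal. So it suffices to show that
$\tau_d(N)\ge\sigma_d(N)$ for a normal pair and $d<p$. As $F$ lies in the module
generated by $F_0$, the polynomial $q_d(F)$ divides $q_d(F_0)$. For the pair
attached to $F_0$ the route $(k,k+1,k')$ has the same cost as the arc $(k,k')$,
so $\tau_d(N)=\sigma_d(N)$ for that pair. Since $\sigma_d(N)$ depends only on
$\la$, Proposition~\ref{poles}(i) gives
$$
nd-\tau_d(N)=\deg q_d(F)\le\deg q_d(F_0)=nd-\sigma_d(N).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{miss}]
Twisting by a power of the determinant, we may assume that the absent residue
is $0$. Then $\la_i-\mu_i=[l_i]-[m_i]$ for $i<n$. Since
$[l_i-m_h]\ge[l_i]-[m_h]$, the expression in the definition of the width is at
most $[l_{i_r}]-[m_{i_1}]<p$. So Theorem~\ref{main} applies.
\end{proof}

\section{Pairs of width $p$ and the transfer to arbitrary weights}\label{5}

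First we show that Theorem~\ref{main}(i) has no converse in general.

\begin{proposition}\label{ex}
Let $p>2$,
$$
\la=(3p+3,\,2p+4,\,2p+3,\,p+5,\,6),\qquad
\mu=(3p+1,\,2p+4,\,p+5,\,p+5).
$$
Then $(\la,\mu)$ is a reduced pair of level and width $p$ that is good but not
balanced.
\end{proposition}

\begin{proof}
Modulo $p$ we have $l=(2,2,0,1,1)$ and $m=(0,2,2,1)$. The width never exceeds
the level, and the chain $1<3$ shows that it equals $p$. Consider the
coefficients of $t^{[l_i-l_j-1]}$ in $(AB)_{ij}$ for $1\le i\le3\le j\le5$. Only
$v_2$ and $v_3$ contribute to them, so they form a $3\times3$ matrix of rank at
most $2$. For a generic element of $\cN_\la$ this matrix has rank $3$. Hence the
product map is not dominant, and the pair is not balanced by
Proposition~\ref{eq}.

Assume that the pair is not normal. Take $\nu$ from Lemma~\ref{quot} and let
$\tilde l_i=[\nu_i-i]$. Modulo $t$ the map $B$ is injective on the span of $w_4$
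and $w_5$, and the image of $A$ contains $w_1$ and $w_2$. By
Lemma~\ref{quot}(ii), the corresponding graded components of $\ker\tilde B$ and
$\operatorname{coker}\tilde A$ vanish modulo $t$. Since $m_h\equiv2$ only for
$h=2,3$, this gives $\tilde l_1,\tilde l_2\ne1$ and $\tilde l_5\ne2$. Moreover,
$\tilde l_4=1$ as $\mu_3=\mu_4$. So $\tilde l$ is one of
$$
(2,2,1,1,0),\quad(2,0,2,1,1),\quad(2,2,0,1,1),\quad(0,2,2,1,1).
$$
In the first three cases the inequalities $\nu_i\ge\mu_i$ are incompatible with
$\nu<\la$. In the last case the interlacing and $\nu_1\le\la_1$ force
$\nu=(\mu,\la_5)$, which has the wrong sum. Thus $(\la,\mu)$ is normal.

If the pair $(\mu,(\la_2,\la_3,\la_4))$ were not normal, Lemma~\ref{quot}(i)
would give a weight $\nu<\mu$ with
$$
3p+1\ge\nu_1\ge2p+4\ge\nu_2\ge2p+3,\qquad\nu_4=p+5,
$$
such that the residues of $\nu_i-i$, $i\le3$, are $0,2,2$ in some order. But
then $\nu_1=\mu_1$ and $\nu_2=\mu_2$, so $\nu=\mu$. By Lemma~\ref{red}(iii),
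the pair $(\la,\mu)$ is good.
\end{proof}

It remains to pass from reduced pairs to arbitrary ones.

\begin{proof}[Proof of Theorem~\ref{dig}]
By Lemma~\ref{red}(iii), it suffices to consider normality. We may assume that
$x_N=0$. Write $x=x'+px''$ with $x'=x^{(0)}$. Let $\la'$, $F'$ and $\la''$,
$F''$ be the weights and the functions attached to $x'$ and $x''$. Then
$F=F'(F'')^p$. By induction, it is enough to show that $x$ is normal if and only
if $x'$ and $x''$ are normal.

Let $n=2$, $a=x_2-x_3$, and $b=x_1-x_2$. The module $L(\la)$ is spanned by the
$(a+b)$th powers of linear forms. So the pair is normal if and only if
$p\nmid\binom{a+b}{a}$, that is, if and only if no carry occurs in the sum
$a+b$. For arbitrary $n$, Lemma~\ref{red}(i) and (ii) show that the pairs
$(\la_i,\mu_i,\la_{i+1})$ inherit normality. Hence $\la'$ is $p$-restricted if
either $x$ or $x'$ is normal, and we may assume that this is the case. By
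Steinberg's tensor product theorem, the map $f\otimes g\mapsto fg^p$ identifies
the tensor product of $L(\la')$ and the Frobenius twist of $L(\la'')$ with
$L(\la)$. So $x$ is normal if $x'$ and $x''$ are normal.

Let $\mathfrak n$ be the Lie algebra of the upper unitriangular group and $F_0'$
be the highest weight vector of $\nabla(\la')$. If $f\in\nabla(\la')$ is
annihilated by $\mathfrak n$, then $f/F_0'$ is the $p$th power of a rational
function on the flag variety. Its poles lie on the divisors $D_i=0$ and have
orders less than $p$. So it is constant. By Curtis's theorem, $L(\la')$ is
irreducible for $\mathfrak{gl}_n$. It follows that $L(\la')$ is the only
irreducible $\mathfrak{gl}_n$-submodule of $\nabla(\la')$.

Now let $F\in L(\la)$. The Lie algebra annihilates $p$th powers, so $F$ and $F'$
generate isomorphic $\mathfrak{gl}_n$-modules. The first of them is completely
reducible, being a submodule of $L(\la)$. Hence the second one is $L(\la')$, and
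$x'$ is normal. Moreover, $F_0'(F'')^p$ lies in $L(\la)$ and is annihilated by
$\mathfrak n$. All such vectors have the form $F_0'g^p$ with $g\in L(\la'')$.
Therefore $F''\in L(\la'')$, and $x''$ is normal.
\end{proof}

\end{document}
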